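\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,square]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\low}{\chi_{\mathrm{low}}}
\newcommand{\high}{\chi_{\mathrm{high}}}

\title{A Nearly Uniformly Most Powerful Test for Random Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hypotheses about a categorical distribution whose labels carry no meaning, on a finite or infinite alphabet. We show that one explicit statistic is nearly optimal for all of them. Suppose that some test with $n$ observations separates the relabelings of $q$ from a $\delta$-neighborhood of the relabelings of $p$. Then our test, which knows neither $p$ nor $\delta$, rejects $q$ under $p$ with $n\exp\{O(1+\log^2(1/\delta)/\log(n/\delta))\}$ observations. The loss is a constant factor as long as $\delta\geq e^{-\sqrt{\log n}}$. A matching lower bound shows that this threshold, and the growth of the loss beyond it, are optimal up to constants in the exponents. As a consequence, we characterize the minimax separation of every permutation-invariant null hypothesis, simple or composite, up to a universal factor in the sample size and a vanishing additive error. The same statistic gives a two-sample test and confidence intervals with corresponding guarantees.
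\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be i.i.d.\ from a probability vector $p$ on $k\leq\infty$ categories. When the categories are clusters, species or words of an unknown language, their names are arbitrary. The data then reduce to a random partition, and $p$ matters only through its decreasing rearrangement $p_{(1)}\geq p_{(2)}\geq\cdots$. We measure distances by
$$\ell(p,q)=\sum_j|p_{(j)}-q_{(j)}|.$$
Gao \cite{gao} constructed tests of $H_0:\ell(p,q)=0$ from symmetric polynomials and proved that they are nearly optimal for fixed $k$ as the sample size grows. The construction depends on the pattern of ties in $q$. His paper asks what can be done when $k$ is large or infinite, when the null is a parametric family, and when one wants the minimax separation at a finite sample size.

These questions have no single rate as their answer. At a constant separation, the number of observations needed is of order $k^{1/2}$ for uniformity \cite{paninski,vv17}, $k^{2/3}$ for uniformity on an unknown subset \cite{bc}, and $k/\log k$ for approximate uniformity \cite{vv11}. Each case has required its own test and its own lower bound. We therefore ask a more basic question. \emph{Is there one test that is optimal for every label-free hypothesis, and one quantity that determines how hard each hypothesis is?}

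We answer both parts affirmatively, in the following sense. Let $n^*_\delta(q,p)$ be the number of observations needed by an oracle that is given $q$ and $p$ and must separate the relabelings of $q$ from all vectors within $\ell$-distance $\delta$ of $p$. Put
\begin{equation}\label{eq:Gamma}
\Gamma(n,\delta)=\exp\left\{1+\frac{\log^2(1/\delta)}{\log(n/\delta)}\right\}.
\end{equation}
This factor is at most $e^2$ if $\delta\geq e^{-\sqrt{\log n}}$, it is $n^{o(1)}$ if $\delta=n^{-o(1)}$, and it never exceeds $e/\delta$.
\begin{enumerate}
\item \textit{One test matches every oracle.} If $n^*_\delta(q,p)\leq n$, our test rejects $q$ under $p$ with $n\Gamma(n,\delta)^C$ observations. There is no condition on $p$, $q$ or $k$.
\item \textit{One quantity governs every hypothesis.} The minimax separation of any permutation-invariant null is given by a two-point modulus of continuity, up to this factor in $n$ and an additive $\delta$.
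\item \textit{The factor is sharp.} For $1/n\leq\delta\leq e^{-C\sqrt{\log n}}$, any test with the first property needs $n\Gamma(n,\delta)^c$ observations.
\end{enumerate}

The closest earlier result is the canonical tester of P.~Valiant \cite{pv}. It applies to symmetric properties that satisfy a continuity condition, it loses a factor $k^{o(1)}$ that grows with $k$, and it is compared with tests for which both hypotheses have been enlarged. Enlarging the null changes a goodness-of-fit problem completely, from $k^{1/2}$ to $k/\log k$ in the case of uniformity. Our comparison leaves the null untouched. The generic test of \cite{cfgms} allows an exact null, at a quadratic cost in sample size. Constant-factor optimality is known for estimating wide classes of \emph{additive} functionals \cite{vv11,hjw,ho}. For general symmetric problems, profile maximum likelihood is competitive with procedures whose error probability is below about $e^{-n^{1/3}}$ \cite{ados,hs}, a much stronger requirement than a fixed level. Comparison with an oracle that knows the alternative was introduced in \cite{adjop,adjops}, where a polynomial loss is shown to be unavoidable for closeness testing. Blanc, Canonne and Waingarten \cite{bcw} obtained a polylogarithmic loss for the uniform null and asked about other symmetric properties. These last three papers take $\delta=0$. We show that a vanishing $\delta$ brings the loss down to a constant for every null.

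The statistic is simple, and the work lies in the converse. If our test has little power against $p$, we must find alternatives near $p$ against which no test has power. We split the range of the probabilities into windows, as in local moment matching \cite{hjw}, and prove a dichotomy. In each window, either a small change of $p$ removes almost all of the signal, or there is a nonnegative entire function with few zeros that nearly vanishes at the entries of both $p$ and $q$. Such a function plays the role of the function $g$ in the degenerate case of \cite{gao}. It forces $p$ and $q$ to be close in that window, so that we may replace one by the other. We also build on Poisson approximation of partitions \cite{roos,pv}, on convex duality in lower bounds \cite{vv11,pw}, and on the use of complex Gaussian variables for permutation mixtures \cite{hnw}.

Section \ref{sec:def} defines the statistic and Section \ref{sec:test} states the main theorem. Section \ref{sec:opt} treats minimax separation and sharpness. Two samples and confidence intervals are the subject of Section \ref{sec:two}, and Section \ref{sec:disc} discusses limitations. All proofs are in Section \ref{sec:proof}.

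Our notation is as follows. The set of probability vectors on $k$ categories is $\cP_k$, and $B(p,\delta)=\{p'\in\cP_k:\ell(p',p)\leq\delta\}$. A subset of $\cP_k$ is \emph{invariant} if it is a union of sets $B(q,0)$. For invariant $\mathcal A$ and $\mathcal B$, let $n^*(\mathcal A,\mathcal B)$ be the least $n\geq2$ for which a test of $\mathcal A$ against $\mathcal B$ from $n$ observations has both error probabilities at most $1/3$. Thus $n^*_\delta(q,p)=n^*(B(q,0),B(p,\delta))$. We write $\pi_i(x)=e^{-x}x^i/i!$ and $\Bin(i;r,t)=\binom ri t^i(1-t)^{r-i}$. For a measure $\mu$ and a function $g$, $\mu(g)$ is the integral and $g\mu$ is the measure with density $g$. Positive constants $c$ and $C$ may change from line to line.

\section{A Distance between Partitions}\label{sec:def}

Our procedures use a $\Poi(N)$ number of observations. A fixed sample of size $2N$ supplies this many except with probability at most $1/N$. The counts $n_j$ of the categories are then independent $\Poi(Np_j)$ variables. The partition is recorded by its \emph{fingerprint} $F$, whose mean is $\phi(p)$:
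$$F_i=\sum_j\mathbb I\{n_j=i\},\qquad \phi_i(p)=\sum_j\pi_i(Np_j),\qquad i\in\mathcal I.$$
Here $\mathcal I=\{0,1,2,\dots\}$ if $k<\infty$ and $\mathcal I=\{1,2,\dots\}$ if $k=\infty$. For nonnegative sequences $u$ and $v$, define
$$D(u,v)=\Bigg(\sum_{i\in\mathcal I}\frac{(\sqrt{u_i}-\sqrt{v_i})^2}{(i+1)^2}\Bigg)^{1/2}+N^{-3/4}\sum_{i\geq1}\Big|\sum_{r\geq i}(u_r-v_r)\Big|.$$
The first term is a weighted Hellinger distance, which is sensitive to rare categories. The second is the scaled area between two Young diagrams, and it controls the frequent categories. Both satisfy the triangle inequality. The testing statistic and its population version are
$$T(q)=D(F,\phi(q)),\qquad d_N(p,q)=D(\phi(p),\phi(q)).$$

\begin{proposition}\label{prop:null}
For all $k$, all $N\geq1$ and all $p\in\cP_k$, we have $\E_pT(p)\leq7$.
\end{proposition}

\section{The Test and Its Power}\label{sec:test}

Fix $\alpha\in(0,1)$ and let
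$$\cC=\{q\in\cP_k:T(q)\leq7/\alpha\}.$$
We reject an invariant null hypothesis $\cQ$ when $\cC\cap\cQ=\varnothing$. By Proposition \ref{prop:null}, the level is at most $\alpha$. The test detects a difference between $p$ and $q$ once $d_N(p,q)$ exceeds a constant. The main theorem says that there is essentially no other way to detect one.

\begin{thm}\label{thm:main}
For each $A\geq1$ there is a constant $C$, depending only on $A$, with the following property. Let $k\leq\infty$, $n\geq2$, $\delta\in(0,1)$ and $N\geq n\Gamma(n,\delta)^C$. Then, for all $p,q\in\cP_k$,
$$n^*_\delta(q,p)\leq n\quad\Longrightarrow\quad d_N(p,q)>A.$$
\end{thm}

The triangle inequality converts this into a statement about power.

\begin{thm}\label{thm:power}
There is a constant $C$, depending only on $\alpha$, such that the following holds whenever $N\geq n\Gamma(n,\delta)^C$. Under any $p\in\cP_k$, with probability at least $1-\alpha$, the set $\cC$ contains $p$ and contains no $q$ with $n^*_\delta(q,p)\leq n$.
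\end{thm}

This is the sense in which the test is nearly uniformly most powerful. The guarantee holds at each alternative, and for all nulls simultaneously. Ties, near ties and very small entries of $q$ need no special treatment.

\section{Optimality of the Test}\label{sec:opt}

\subsection{Minimax Separation for an Arbitrary Null}

For a nonempty invariant set $\cQ\subset\cP_k$, write $\ell(p,\cQ)=\inf_{q\in\cQ}\ell(p,q)$. Define the minimax separation and the modulus of continuity by
\begin{align*}
\rho_n(\cQ)&=\inf\big\{\epsilon>0:\ n^*(\cQ,\{p:\ell(p,\cQ)\geq\epsilon\})\leq n\big\},\\
\omega_N(\cQ)&=\sup\big\{\ell(p,\cQ):\ p\in\cP_k,\ d_N(p,q)\leq56\text{ for some }q\in\cQ\big\}.
\end{align*}
The modulus is the value of a deterministic optimization over pairs of vectors. It involves no tests, priors or permutations.

\begin{thm}\label{thm:minimax}
There is a universal constant $C$ such that, for all $k$, all $\cQ$, all $n\geq24$ and all $\delta\in(0,1)$,
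$$\omega_N(\cQ)-\delta\ \leq\ \rho_n(\cQ)\ \leq\ \omega_{n/2}(\cQ)\qquad\text{whenever }N\geq n\Gamma(n,\delta)^C.$$
For $N$ as in Theorem \ref{thm:power}, our test has power at least $1-\alpha$ at every $p$ with $\ell(p,\cQ)>\rho_n(\cQ)+\delta$.
\end{thm}

In particular, with another universal constant,
$$\omega_{Cn}(\cQ)-e^{-\sqrt{\log n}}\ \leq\ \rho_n(\cQ)\ \leq\ \omega_{n/2}(\cQ).$$
No multiplicative constant is lost in the separation. The null may be the relabelings of one vector, a parametric family such as the Poisson or Zipf laws with unknown labels, or a nonparametric class. For instance, when $\epsilon\geq e^{-\sqrt{\log k}}$, the same statistic attains the rate $\sqrt k/\epsilon^2$ for uniformity and the rate $k/(\epsilon^2\log k)$ for approximate uniformity. The Hellinger distance used in \cite{gao} is at most $2\sqrt\ell$, so the theorem and its proof carry over to it with $2\sqrt\delta$ as the additive error.

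\subsection{The Factor $\Gamma$ Is Necessary}

\begin{thm}\label{thm:sharp}
There are universal constants $c,C,n_0>0$ such that, if $n\geq n_0$ and $1/n\leq\delta\leq e^{-C\sqrt{\log n}}$, then for some $k\leq n$ and $q\in\cP_k$,
$$n^*\big(B(q,0),\{p:n^*_\delta(q,p)\leq n\}\big)\geq n\,\Gamma(n,\delta)^c.$$
\end{thm}

The bound applies even to tests designed for the given $q$ and $\delta$. Together with Theorem \ref{thm:power}, it shows that the oracle can always be matched with $O(n)$ observations if and only if $\log(1/\delta)=O(\sqrt{\log n})$.

\section{Two-Sample Test and Confidence Intervals}\label{sec:two}

Let $F$ and $F'$ be the fingerprints of samples of size $\Poi(N)$ from unknown $p$ and $q$. We reject $H_0:\ell(p,q)=0$ when $D(F,F')>14/\alpha$.

\begin{thm}\label{thm:two}
This test has level at most $\alpha$. Its power is at least $1-\alpha$ if $n^*_\delta(q,p)\leq n$ and $N\geq n\Gamma(n,\delta)^C$, where $C$ depends only on $\alpha$.
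\end{thm}

The oracle knows $q$ exactly, so the theorem says that a sample from $q$ is nearly as useful as $q$ itself. This is false for labeled data, where the one-sample and two-sample problems have complexities $k^{1/2}$ and $k^{2/3}$ \cite{pv}.

The set $\cC$ also yields confidence intervals for functionals, which need not be additive.

\begin{thm}\label{thm:ci}
Let $|\Phi(p)-\Phi(q)|\leq\ell(p,q)$ on $\cP_k$. Suppose that some estimator from $n$ observations is within $\epsilon$ of $\Phi(p)$ with probability at least $2/3$, for every $p\in\cP_k$. For $N$ as in Theorem \ref{thm:power}, the set $\Phi(\cC)$ has coverage at least $1-\alpha$ and diameter at most $2\epsilon+\delta$.
\end{thm}

\section{Discussion and Future Directions}\label{sec:disc}

The results are sharpest when the separation is constant or decays slowly, as is typical for large alphabets. They do not recover the exact asymptotic power obtained in \cite{gao} for fixed $k$ and separation $n^{-1/2}$. Our constants are large, and we have not tried to reduce them. Three questions remain.
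\begin{enumerate}
\item \textit{Polynomially small separation.} Theorem \ref{thm:sharp} rules out matching the oracle up to a constant in this range. It does not rule out a formula for $\rho_n(\cQ)$ more refined than a two-point modulus.
\item \textit{Computation.} For a composite null one must minimize $T(q)$ over $\cQ$. The cost of doing so depends on $\cQ$.
\item \textit{Other groups.} We do not know which other group actions admit a statistic with the property in Theorem \ref{thm:power}.
\end{enumerate}

\section{Proofs}\label{sec:proof}

Section \ref{sec:red} reduces all results except Theorem \ref{thm:sharp} to the next proposition, which is proved in Sections \ref{sec:lemmas}--\ref{sec:alt}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

\begin{proposition}\label{prop:core}
For each $A\geq1$ there is $C_0\geq3$ with the following property. Let $L$ be an integer, and suppose that
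$$C_0\leq K\leq L,\qquad \log N\geq C_0\frac{\log^2L}{\log K},\qquad \delta\geq L^{-1/3}.$$
If $d_N(p,q)\leq A$, then $n^*_\delta(q,p)>N/(C_0K)$.
\end{proposition}

\subsection{Level and Power of the Tests}\label{sec:red}

\begin{proof}[Proof of Proposition \ref{prop:null}]
Since $\E(\sqrt{F_i}-\sqrt{\phi_i})^2\leq\mathrm{Var}(F_i)/\phi_i\leq1$, the first term of $T(p)$ has mean at most $\pi/\sqrt6$. Let $I=\lceil\sqrt N\rceil$. The variance of $\sum_{r\geq i}F_r$ is at most its mean, which is at most $N/i$. So the indices $i\leq I$ contribute at most $2\sqrt{NI}$ to the mean of the second sum.

To the indices $i>I$, a category with $x=Np_j$ contributes at most $2\sum_{i>I}\PP(n_j\geq i)\PP(n_j<i)$. If $x\leq I/2$, this is at most $2\E(n_j-I)_+\leq x/I$. Otherwise it is at most $\E|n_j-n_j'|\leq\sqrt{2x}\leq2x/\sqrt I$, where $n_j'$ is an independent copy. The total is at most $2\sqrt{NI}+2N/\sqrt I\leq5N^{3/4}$.
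\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Gamma=\Gamma(n,\delta)$, and take $L=\lceil C_0\delta^{-3}\rceil$ and $K=\min(L,\Gamma^{C_1})$. From (\ref{eq:Gamma}), $\log(n\Gamma)\log\Gamma\geq1+\frac34\log^2(1/\delta)$. For large $C_1$ we therefore have $K\geq C_0$ and $C_1\log(n\Gamma)\log\Gamma\geq C_0\log^2L$. Let $C=C_0C_1$. If $K=\Gamma^{C_1}$, the condition on $N$ in Proposition \ref{prop:core} follows. If $K=L$, it follows from $\log N\geq C_0C_1\log\Gamma\geq C_0\log L$. Thus $d_N(p,q)\leq A$ implies $n^*_\delta(q,p)>N/(C_0K)\geq n$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:power}, \ref{thm:minimax}, \ref{thm:two} and \ref{thm:ci}]
The set $\cC$ contains $p$ with probability at least $1-\alpha$, and its $d_N$-diameter is at most $14/\alpha$. Theorem \ref{thm:main} with $A=14/\alpha$ gives Theorem \ref{thm:power}.

If $\ell(p,\cQ)>\rho_n(\cQ)+\delta$, then $n^*_\delta(q,p)\leq n$ for every $q\in\cQ$. This gives the first inequality and the power statement of Theorem \ref{thm:minimax}. For the second inequality, use our test with $N=n/2$ and $\alpha=1/4$. When $p\in\cC$, it accepts if $p\in\cQ$ and rejects if $\ell(p,\cQ)>\omega_{n/2}(\cQ)$. It needs more than $n$ observations with probability at most $1/12$.

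For Theorem \ref{thm:two}, note that $\E|D(F,F')-d_N(p,q)|\leq14$ and take $A=28/\alpha$. For Theorem \ref{thm:ci}, if $|\Phi(p)-\Phi(q)|>2\epsilon+\delta$, then the given estimator shows that $n^*_\delta(q,p)\leq n$. Hence $d_N(p,q)>14/\alpha$, and $p$ and $q$ cannot both lie in $\cC$.
\end{proof}

\subsection{Poisson Approximation and Stratified Sampling}\label{sec:lemmas}

We use the elementary relations
\begin{gather}
\pi_r(ux)\pi_i(vx)=\Bin\Big(i;r+i,\frac v{u+v}\Big)\pi_{r+i}((u+v)x),\qquad\sum_{i\geq0}\Bin(i;r+i,t)=\frac1{1-t},\label{eq:split}\\
\pi_i(x)\leq e^{-(\sqrt x-\sqrt i)^2},\label{eq:gauss}\\
(r+1)^2\Bin(s;r,t)\leq(s+1)(s+2)t^{-2}\Bin(s+2;r+2,t)\leq32(s+1)^2\quad(t\geq1/4).\label{eq:bin}
\end{gather}
Throughout, $\zeta$ is a standard complex Gaussian variable, so that $\E|\zeta|^{2r}=r!$, or a vector of independent copies. The first lemma is the classical isometry between the Charlier expansion and Bargmann's space \cite{bargmann}. Operations on vectors are coordinatewise, and $\pi_r(z)=\prod_i\pi_{r_i}(z_i)$.

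\begin{lemma}\label{lem:fock}
Write an entire function on $\mathbb C^d$ as $g=\sum_rc_r\pi_r$. For $u\in(0,\infty)^d$,
$$\sum_r|c_r|^2\pi_r(u)=\E|g(u+\sqrt u\zeta)|^2.$$
In particular, the density with respect to $\Poi(u)$ of a signed measure with entire generating function $\mathcal G$ has the same $L^2$ norm as its \emph{transform} $\mathcal G(1+\zeta/\sqrt u)\exp(-\sum_i\sqrt{u_i}\zeta_i)$.
\end{lemma}
\begin{proof}
We write the proof for $d=1$; the general case is identical. Let $H(z)=e^zg(z)=\sum_rc_rz^r/r!$. Orthogonality of monomials gives $\E|H(\sqrt u\zeta)|^2=\sum_r|c_r|^2u^r/r!$. Substituting $\zeta+\sqrt u$ for $\zeta$ in the Gaussian integral shows that this equals $e^u\E|g(u+\sqrt u\zeta)|^2$. If $c$ is the stated density, then $g(z)=\mathcal G(z/u)e^{u-z}$.
\end{proof}

Let $u=(u_j)$ be a finite family of sub-probability vectors on a countable set of cells. Place point $j$ in cell $i$ with probability $u_j(i)$, and leave it unplaced with probability $1-|u_j|$, independently over $j$. Let $Y(u)$ be the vector of cell counts, and let $Z_\lambda$ be an independent Poisson vector with mean $\lambda$. For vectors and matrices put $\|v\|_\lambda^2=\sum_iv_i^2/\lambda_i$ and $\|V\|_\lambda^2=\sum_{i,i'}V_{ii'}^2/(\lambda_i\lambda_{i'})$. We read $0/0$ as $0$.

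\begin{lemma}\label{lem:poi}
(a) With $\tau=\sum_j\|u_j\|_\lambda^2+\sum_j\|u_j'\|_\lambda^2$,
$$\TV\big(Y(u)+Z_\lambda,Y(u')+Z_\lambda\big)\leq C\Big(\Big\|\sum_j(u_j-u_j')\Big\|_\lambda+\Big\|\sum_j(u_j^{\otimes2}-u_j'^{\otimes2})\Big\|_\lambda+\tau^{3/2}\Big).$$
(b) If $0\leq r_j\leq u_j$ and $m=\sum_jr_j$, then
$$\TV\big(Y(u),Y(u-r)+Z_m\big)\leq C\sqrt\kappa,\qquad\text{where }\kappa=\sum_j\frac{\|r_j\|_m^2}{1-|u_j|+|r_j|}.$$
\end{lemma}
\begin{proof}
It suffices to consider finitely many cells and a small right-hand side.

(a) Take $m=\lambda+\sum_ju_j$ as the reference mean in Lemma \ref{lem:fock}. Put
$$v_j=\sum_i\frac{u_j(i)\zeta_i}{\sqrt{m_i}},\qquad G=\prod_j(1+v_j)e^{-v_j},\qquad s^2=\sum_j|v_j|^2,$$
and define $v_j'$ and $G'$ from $u'$ with the same $m$. The two transforms are $G$ and $e^dG'$, where $d=\sum_j(v_j'-v_j)$. Because $|(1+v)e^{-v}|\leq e^{|v|^2/2}$, the entire function $z\mapsto\prod_j(1+zv_j)e^{-zv_j}$ is bounded by $e^{|z|^2s^2/2}$. Hence
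$$|G|\leq e^{s^2/2},\qquad\Big|G-1+\frac12\sum_jv_j^2\Big|\leq Cs^3e^{s^2/2}.$$
The second bound is Cauchy's estimate on $|z|=1/s$ if $s\leq1/2$, and is trivial otherwise. Now $s^2$ is a nonnegative Hermitian form in $\zeta$ with mean at most $\tau$, so $\E s^{12}\leq C\tau^6$ and $\E e^{2s^2}\leq2$. The same bounds hold for $u'$. Finally, $\|e^d-1\|_{L^4}$ and $\|\sum_j(v_j^2-v_j'^2)\|_{L^2}$ are at most constant multiples of the first two terms in the claim. Since $\TV\leq\|G-G'\|_{L^2}+\|e^d-1\|_{L^4}\|G'\|_{L^4}$, part (a) follows.

(b) Generate $Y(u)$ in two rounds. The first produces $Y(u-r)$ and leaves a set $U$ of points unplaced. The second places each $j\in U$ according to $w_j=r_j/(1-|u_j|+|r_j|)$. Given the first round, the transform of the second with respect to $Z_m$ again has the form $e^dG$. The estimates above bound its distance from $Z_m$ by $C(\|\sum_{U}w_j-m\|_m+\sum_U\|w_j\|_m^2)$. The two terms have means at most $\sqrt\kappa$ and $\kappa$.
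\end{proof}

A \emph{configuration} is a finite collection of points in $[0,\infty)$, identified with its counting measure. Cut a finite measure $\varrho$ on $[0,\infty)$, from left to right, into pieces of mass one and a last piece of mass less than one. A \emph{stratified sample} of $\varrho$ takes at most one point from each piece, in such a way that the mean measure of that point is the piece. The choices may be dependent. Let $e(g)=\sum_jg(x_j)-\varrho(g)$ be the error of the sample $(x_j)$.

\begin{lemma}\label{lem:strat}
(a) For an interval $J$, $|e(\mathbb I_J)|\leq2$ and $\E e(\mathbb I_J)^2\leq4\varrho(J)$. For a unimodal $g$ with values in $[0,1]$ and any $v\geq\varrho(g^2)$,
$$|e(g)|\leq2\sup g,\qquad\E e(g)^2\leq Cv\log^2(3+1/v).$$
(b) If $\mu$ is a configuration and $\varrho_1+\dots+\varrho_r\leq\mu$, there are disjoint random subsets of the points of $\mu$ that are stratified samples of $\varrho_1,\dots,\varrho_r$.
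\end{lemma}
\begin{proof}
(a) At most two pieces contribute to $e(\mathbb I_J)$, and $\E|e(\mathbb I_J)|\leq2\varrho(J)$. The sets $\{g>t\}$ are intervals. Integrating over $t$ gives the first bound on $e(g)$, and also $\|e(g)\|_{L^2}\leq2\int_0^1\min(1,\sqrt v/t)\,dt$.

(b) The masses that the points of $\mu$ contribute to the pieces form a doubly substochastic matrix. By the Birkhoff--von Neumann theorem, it is an average of partial matchings. Choose a matching at random according to this average.
\end{proof}

\subsection{Decomposition into Windows}\label{sec:windows}

We now assume the hypotheses of Proposition \ref{prop:core}, with $\delta=L^{-1/3}$, and put $\Lambda=\log L$. Constants $C$ may depend on $A$ but not on $C_0$, which is chosen last. Thus $K$ and $L$ exceed any given constant, and for each constant $C$ that occurs,
\begin{equation}\label{eq:room}
L^C\leq\exp(C\Lambda^2/\log K)\leq N^{1/10}.
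\end{equation}
If $k=\infty$, replace $p$ and $q$ by finitely supported vectors within $N^{-3}$ of them in $\ell_1$. This changes $d_N$ by less than one, and the law of at most $N$ observations by at most $N^{-2}$. The margins below absorb these changes.

Let $\nu$ and $\mu$ be the configurations $(Np_j)$ and $(Nq_j)$, with points at zero kept only if $k<\infty$. Put $\gamma=\nu-\mu$ and $\sigma=\nu+\mu$, so that $\sigma(x)=2N$. For a signed measure $\varrho$ define
$$\|\varrho\|_W=\int_0^\infty|\varrho((x,\infty))|\,dx=\sup\{\varrho(\psi):\ \psi\text{ is $1$-Lipschitz},\ \psi(0)=0\}.$$
For two configurations, this is the $\ell_1$ distance between their sorted points, padded with zeros.

Write $P_i(x)=\pi_i(x/K)$, $P(x)=(P_i(x))_{i\geq0}$ and $P\varrho=(\varrho(P_i))_{i\geq0}$. A configuration \emph{generates} a fingerprint by sending each point $x$ independently to cell $i$ with probability $P_i(x)$. Only the cells $i\geq1$ are observed. Thus $\mu$ generates the fingerprint of a $\Poi(N/K)$ sample from $q$. We will construct a random configuration near $\nu$ that generates nearly the same law.

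Since $d_N(p,q)\leq A$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big|\gamma\Big(\sum_{r\in\mathcal I}c_r\pi_r\Big)\Big|^2\leq C\sum_{r\in\mathcal I}(r+1)^2|c_r|^2\sigma(\pi_r).
\end{equation}
We have $\pi_s(tx)=\sum_r\Bin(s;r,t)\pi_r(x)$. By (\ref{eq:bin}), it follows that
\begin{equation}\label{eq:single}
\gamma(g)^2\leq C(s+1)^2a\,\sigma(g)\qquad\text{if }g(x)=a\pi_s(tx),\quad a\geq0,\ s\in\mathcal I,\ \tfrac14\leq t\leq1.
\end{equation}

The \emph{windows} are $\chi_l(x)=\pi_l(x/2)$ for $l\geq0$. They sum to one. Put $\low=\chi_0+\chi_1$ and $\high=\sum_{l>L}\chi_l$. A window with $2\leq l\leq L$ is \emph{active} if $\|\chi_l\gamma\|_W>N/L^2$.

\begin{lemma}\label{lem:high}
We have $\|\high\gamma\|_W\leq CN/\sqrt L$.
\end{lemma}
\begin{proof}
Let $\psi$ be $1$-Lipschitz with $\psi(0)=0$. With $Y,Y'$ independent $\Poi(x/2)$ variables, put $g(x)=\E[\psi(2Y')\mathbb I\{Y>L\}]$. Markov's inequality gives $\high\leq\sqrt{x/(2L)}$, so $|\psi\high-g|\leq\high\sqrt{2x}\leq x/\sqrt L$. Conditioning on $Y+Y'$ gives $g=\sum_rc_r\pi_r$, where $c_0=0$ and $|c_{r+1}-c_r|\leq1+r\Bin(L;r,1/2)\leq CL^2$. Summation by parts and the second term of $d_N$ give $|\gamma(g)|\leq CL^2N^{3/4}\leq N/L$.
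\end{proof}

Fix an active window $\chi=\chi_l$. Let $l_1=\lfloor l/2\rfloor$, $l_2=\lceil l/2\rceil$, and define
\begin{gather*}
h(x)=\pi_{l_1}(x/4),\qquad\bar h(x)=\pi_{l_2}(x/4),\\
b_i=\Bin\Big(i;l_1+i,\frac4{K+4}\Big)+\Bin\Big(i;l_2+i,\frac4{K+4}\Big),\qquad\lambda_i=\sigma(hP_i)+b_i.
\end{gather*}
Write $\|\cdot\|$ for $\|\cdot\|_\lambda$. By (\ref{eq:split}),
\begin{equation}\label{eq:b}
\chi\leq Lh\bar h,\qquad hP_i\leq b_i,\qquad\bar hP_i\leq b_i,\qquad\sum_ib_i\leq4,\qquad\sigma(\chi P_i^2)\leq Lb_i\lambda_i.
\end{equation}
Also $b_i\leq2^{-i}$ for $i\geq L$. Since $h\leq x/4$, $\chi\leq x/2$ and $x^5h\leq L^C$, we have
\begin{equation}\label{eq:lam}
\sigma(\chi)\leq N,\qquad\sum_i\lambda_i\leq N,\qquad\sum_ii^6\lambda_i\leq L^CN,\qquad\|P(\chi\sigma)\|\leq L\sqrt N.
\end{equation}
Call $i$ a \emph{bulk} cell if $b_i>L^{-2000}$, and a \emph{tail} cell otherwise. Bulk cells satisfy $i<L$, and
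\begin{equation}\label{eq:tail}
\sum_{i\text{ tail}}(L+i)^2\sqrt{b_i}\leq L^{-500}\sum_i(L+i)^2b_i^{1/4}\leq L^{-490}.
\end{equation}
By (\ref{eq:split}) and (\ref{eq:single}), $\gamma(hP_i)^2\leq C(L+i)^2b_i\sigma(hP_i)$. As $\sigma=2\mu+\gamma$, this gives
\begin{equation}\label{eq:nullpool}
\lambda_i\leq4\mu(hP_i)+C(L+i)^2b_i.
\end{equation}
The same two relations give, for bulk cells $i$ and $i'$,
\begin{equation}\label{eq:mom}
|\gamma(\chi)|+|\gamma(x\chi)|+|\gamma(\chi P_iP_{i'})|\leq L^C\sqrt N.
\end{equation}

Next we locate the mass of the window. On the interval $J=\{\chi\geq L^{-3}\}$ we have $L^{-3}\leq x\leq3L$ and $|\sqrt x-\sqrt{2l}|\leq C\sqrt\Lambda$, by $\chi\leq x/2$ and (\ref{eq:gauss}). Since the window is active, $\sigma(x\chi)>N/L^2$, and the complement of $J$ contributes at most $2N/L^3$ to this integral. Hence $\sigma(\chi\mathbb I_J)\geq N/(6L^3)$. Let $x_*$ be the largest atom of $\sigma$ with $\sigma(J\cap[x_*,\infty))\geq N/L^4$, and put $J^+=J\cap[x_*,\infty)$ and $J^-=J\cap[0,x_*]$. Using (\ref{eq:mom}) for the first bound, we get
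\begin{equation}\label{eq:mass}
\mu(\chi),\ \nu(\chi),\ \sigma(J^+)\ \geq N/L^4,\qquad\int_{(J^-)^c}x\chi\,d\sigma\leq5N/L^3.
\end{equation}

\begin{lemma}\label{lem:bulk}
Every bulk cell has $\lambda_i\geq N^{9/10}$.
\end{lemma}
\begin{proof}
For some $r\in\{l_1,l_2\}$ we have $\Bin(i;r+i,4/(K+4))\geq L^{-C}$. Put $x_0=(r+i)/(1/4+1/K)$. By (\ref{eq:split}), $\pi_r(x_0/4)P_i(x_0)\geq L^{-C}$. Let $x\in J$. By (\ref{eq:gauss}), both $|\sqrt x-\sqrt{x_0}|$ and $|\sqrt i-\sqrt{x_0/K}|$ are at most $C\sqrt\Lambda$. With $u=\log(x/x_0)$,
$$\log\frac{P_i(x)}{P_i(x_0)}=iu-\frac{x-x_0}K=\Big(i-\frac{x_0}K\Big)u-\frac{x_0}K(e^u-1-u).$$
If $x_0$ exceeds a large constant times $\Lambda$, then $|u|\leq C\sqrt{\Lambda/x_0}\leq1$ and $|i-x_0/K|\leq C\sqrt{\Lambda x_0}$, so the last expression is at least $-C\Lambda$. Otherwise $x_0,x,r\leq C\Lambda$ and $u\geq-4\Lambda$. In that case $L^{-C}\leq2^{r+i}(4/K)^i$ forces $i\leq C\Lambda/\log K$, and the middle expression is at least $-C\Lambda^2/\log K$. Thus $P_i\geq\exp(-C\Lambda^2/\log K)$ on $J$. Since $h\geq L^{-4}$ on $J$, the claim follows from (\ref{eq:mass}) and (\ref{eq:room}).
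\end{proof}

\subsection{Removing the Signal in an Active Window}

We need a version of (\ref{eq:single}) for a general entire function $g=\sum_sa_s\pi_s(x/2)$. By (\ref{eq:split}), $\chi g=\sum_sa_s\Bin(l;l+s,1/2)\pi_{l+s}$. So (\ref{eq:cs}), (\ref{eq:bin}) and Lemma \ref{lem:fock} give
\begin{equation}\label{eq:entire}
|\gamma(\chi g)|^2\leq CL^2\int\chi(x)\,\E|g(x+\sqrt{2x}\,\zeta)|^2\,d\sigma(x).
\end{equation}
Consider $f=\sum_ic_iP_i$ with real coefficients satisfying $\sum_ic_i^2\lambda_i=1$. It is entire, because $|c_i|\leq b_i^{-1/2}$ grows at most geometrically. Put
$$m_t(x)^2=\E|f(x+\sqrt{tx}\,\zeta)|^2=\sum_{s\geq0}\frac{(tx)^sf^{(s)}(x)^2}{s!}.$$
Lemma \ref{lem:fock} gives $m_K^2=\sum_ic_i^2P_i$. Hence $\sigma(hm_K^2)\leq1$ and $\sigma(\chi m_K^2)\leq L$. Since $m_2\leq m_K$,
\begin{equation}\label{eq:signal}
\gamma(\chi f)^2\leq CL^2\sigma(\chi m_2^2)\leq CL^3.
\end{equation}
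Taking the supremum over $(c_i)$ gives $\|P(\chi\gamma)\|\leq L^2$. The next lemma, which is the key step, makes this discrepancy very small by changing only a small fraction of $\chi\nu$. Let $\beta=L^{-20}$.

\begin{lemma}\label{lem:key}
For an active window, there is a finitely supported measure $\xi\geq0$ on $[0,\infty)$ such that $\nu^\sharp=(1-\beta)\chi\nu+\xi$ satisfies $\|P(\nu^\sharp-\chi\mu)\|\leq2\beta$.
\end{lemma}
\begin{proof}
Suppose not. In the Hilbert space with norm $\|\cdot\|$, the vector $P(\beta\chi\nu-\chi\gamma)$ is then at distance more than $\beta$ from the convex cone generated by $\{P(x):x\geq0\}$. A separating hyperplane gives an $f$ as above with
$$f\geq0\text{ on }[0,\infty),\qquad\gamma(\chi f)>\beta+\beta\nu(\chi f).$$
With (\ref{eq:signal}), this yields
\begin{equation}\label{eq:two}
\sigma(\chi f)\leq2\nu(\chi f)\leq L^C,\qquad\sigma(\chi m_2^2)\geq\beta^2L^{-3}.
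\end{equation}
We show that the window is then not active.

\emph{Step 1: normalization.} By (\ref{eq:b}), the set $\{\bar h<\beta^2L^{-5}\}$ contributes at most $\beta^2L^{-4}$ to $\sigma(\chi m_2^2)$. Also $\sigma(\chi(m_K^2+1/N))\leq L+1$. So there is a point $x_1$ with
$$\bar h(x_1)\geq L^{-C},\qquad\eta^2:=m_2(x_1)^2\geq L^{-C}\big(m_K(x_1)^2+1/N\big).$$
By (\ref{eq:mass}), there is $x_2\in J^+$ with $m_K(x_2)^2\leq L^8/N$. Let $y=\max(x_1,x_2)$. Then $L^{-3}\leq y\leq3L$ and $m_K(y)\leq L^C\eta$. Define $H(w)=f(y+\sqrt y\,w)/\eta$. The Cauchy--Schwarz inequality, applied to the Taylor series at $y$, gives
\begin{equation}\label{eq:growth}
|H(w)|\leq L^Ce^{|w|^2/(2K)},\qquad w\in\mathbb C.
\end{equation}
Every $x\in J^-\cup\{x_1\}$ satisfies $0\leq(y-x)/\sqrt y\leq2(\sqrt y-\sqrt x)\leq C\sqrt\Lambda$, by (\ref{eq:gauss}). If $w_1=(x_1-y)/\sqrt y$, the definition of $\eta$ reads $\E|H(w_1+\sqrt{2x_1/y}\,\zeta)|^2=1$. By (\ref{eq:growth}), the event $|\zeta|>C\sqrt\Lambda$ contributes at most $1/2$ for a suitable $C$. Hence there is $R=C\sqrt\Lambda$ such that $J^-\subset[y-R\sqrt y,y]$ and $|H(w_0)|\geq1/2$ for some $|w_0|\leq R$.

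\emph{Step 2: a segment on which $f$ is not small.} By (\ref{eq:growth}), $|H|\leq L^C$ on the disc $|w-w_0|\leq\sqrt KR$. Jensen's formula shows that $H$ has at most $C\Lambda/\log K$ zeros in $|w-w_0|<10R$. Divide $H$ by their Blaschke product for this smaller disc. The quotient has no zeros there, is bounded by $L^C$, and has modulus at least $1/2$ at $w_0$. By Harnack's inequality, its modulus is at least $L^{-C}$ on $|w-w_0|\leq5R$. The Blaschke factor of a zero $a$ has modulus at least $|w-a|/(20R)$.

Choose $v\in[L^{-8},2L^{-8}]$ at distance at least $L^{-9}$ from the imaginary parts of all these zeros, and put $\varepsilon=v\sqrt y\in[L^{-10},L^{-7}]$. By (\ref{eq:room}),
\begin{equation}\label{eq:minmod}
|f(z)|\geq\eta N^{-1/10}\qquad\text{if }\operatorname{Im}z=\varepsilon\text{ and }|\operatorname{Re}z-y|\leq2R\sqrt y.
\end{equation}

\emph{Step 3: the Cauchy transform.} For such $z$, let $G(z)=\int\chi(x)(z-x)^{-1}d\gamma(x)$ and $g_z(x)=(f(z)-f(x))/(z-x)$. Then
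$$f(z)G(z)=\gamma(\chi g_z)+\int\frac{\chi(x)f(x)}{z-x}\,d\gamma(x).$$
Because $f\geq0$, the last integral has modulus at most $\sigma(\chi f)/\varepsilon\leq L^C$, by (\ref{eq:two}). Next, $|g_z(x)|\leq L^C(|f(x)|+\eta)$ for all complex $x$. For $|x-z|\geq\sqrt y$ this follows from (\ref{eq:growth}) at $z$, and for $|x-z|<\sqrt y$ from (\ref{eq:growth}) and the maximum principle. So (\ref{eq:entire}) gives $|\gamma(\chi g_z)|\leq L^C(1+\eta\sqrt N)$. Since $1\leq L^C\eta\sqrt N$, (\ref{eq:minmod}) yields $|G(z)|\leq L^CN^{3/5}$.

\emph{Step 4: conclusion.} Let $\psi$ be $1$-Lipschitz and zero on $(-\infty,0]$. Multiply it by the piecewise linear cutoff that equals one for $|x-y|\leq R\sqrt y$ and zero for $|x-y|\geq2R\sqrt y$, and call the product $\psi_1$. By (\ref{eq:mass}), $|\gamma(\chi(\psi-\psi_1))|\leq5N/L^3$. The function $\psi_1$ is $L$-Lipschitz and bounded by $4L$. Its convolution $\psi_2$ with the Cauchy density of scale $\varepsilon$ therefore satisfies $\sup|\psi_1-\psi_2|\leq CL\varepsilon\log(1/\varepsilon)\leq L^{-5}$. Finally,
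$$|\gamma(\chi\psi_2)|=\frac1\pi\Big|\int\psi_1(t)\operatorname{Im}G(t+\mathrm i\varepsilon)\,dt\Big|\leq L^CN^{3/5}.$$
Adding the three bounds gives $\|\chi\gamma\|_W<N/L^2$, a contradiction.
\end{proof}

\subsection{Construction of the Alternative}\label{sec:alt}

Put $c_L=1-1/L$, $\theta=L^{-5}$ and $S=L^{50}$. For each active window, with its index suppressed, define
$$M=\Big\lfloor\frac{c_L\mu(\chi)}S\Big\rfloor,\qquad t=\frac M{\mu(\chi)},\qquad t'=\frac M{\nu(\chi)},\qquad t''=\frac M{\nu^\sharp(1)},\qquad\beta'=\frac{\xi(1)}{\nu^\sharp(1)}.$$
Lemma \ref{lem:key} says that $P\xi=\beta P(\chi\nu)-P(\chi\gamma)+\Delta$ with $\|\Delta\|\leq2\beta$. We have $\xi(1)=\sum_i\xi(P_i)$, $\xi(x)=K\sum_ii\xi(P_i)$ and $\xi(x^3)\leq K^3\sum_ii^3\xi(P_i)$. The Cauchy--Schwarz inequality with (\ref{eq:lam}), (\ref{eq:mom}) and (\ref{eq:mass}) therefore gives $|\nu^\sharp(1)-\mu(\chi)|\leq2\beta\sqrt N$ and
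\begin{gather}
1-\frac2L\leq St\leq c_L,\qquad\Big|\frac{t'}t-1\Big|\leq\frac{L^C}{\sqrt N},\qquad\Big|\frac{t''}t-1\Big|\leq\frac{C\beta L^4}{\sqrt N},\label{eq:t}\\
\beta'\leq C\beta,\qquad\|P\xi\|\leq2\beta L\sqrt N,\qquad\xi(x)\leq2\beta N,\qquad\xi(x^3)\leq L^CN.\label{eq:xi}
\end{gather}

By Lemma \ref{lem:strat}(b), we can draw the following disjoint stratified samples from the points of $\mu$, since their densities sum to at most $c_L+L\theta\leq1$. There is one sample $\cL$ of $c_L\low\mu$. For each active window, there are $S$ \emph{batches}, each a sample of $t\chi\mu$ with exactly $M$ points, and one \emph{pool}, a sample of $\theta\mu$. We obtain a random configuration $\nu'$ from $\mu$ by two operations, using fresh randomness.
\begin{enumerate}
\item Replace $\cL$ by a Poisson process with intensity $c_L\low\nu$.
\item Replace each batch by a stratified sample $y_1,\dots,y_M$ of $t'\chi\nu$. Then replace each $y_j$, independently with probability $\beta'$, by a draw from $\xi/\xi(1)$. The resulting $M$ points have mean measure $t''\nu^\sharp$.
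\end{enumerate}
The pools are not changed. They supply the noise that hides the second operation.

\begin{lemma}\label{lem:close}
We have $\E\|\nu'-\nu\|_W\leq CN/\sqrt L$. If $k<\infty$, then $\nu'$ has at most $k$ points with probability at least a constant $c_0>0$ depending only on $A$.
\end{lemma}
\begin{proof}
The mean measure of $\nu'$ is $\mu+c_L\low\gamma+\sum_{\text{active}}S(t''\nu^\sharp-t\chi\mu)$. By (\ref{eq:t}) and (\ref{eq:xi}), each term of the last sum is within $3\sigma(x\chi)/L+C\beta N$ of $\chi\gamma$ in $\|\cdot\|_W$. The inactive windows contribute at most $N/L$ in total. With Lemma \ref{lem:high}, we get $\|\E\nu'-\nu\|_W\leq CN/\sqrt L$.

At most $L^C$ sets of points are removed or inserted. All the measures from which they are drawn have first and third moments at most $L^CN$. By Lemma \ref{lem:strat}(a), the number of points of any one set in $(x,\infty)$ has variance at most $L^CN\min(x^{-1},x^{-3})$. Integrating the square root over $x$ gives $\E\|\nu'-\E\nu'\|_W\leq L^C\sqrt N\leq N/L$.

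Only the first operation changes the number of points, and $|\cL|\geq\lfloor c_L\mu(\low)\rfloor$. If $k<\infty$, then $0\in\mathcal I$, and (\ref{eq:single}) gives $\sqrt{\nu(\low)}\leq\sqrt{\mu(\low)}+C$. So a Poisson variable with mean $c_L\nu(\low)$ is at most $\lfloor c_L\mu(\low)\rfloor$ with probability bounded below. This follows from the central limit theorem for large means, and from the mass at zero for bounded means.
\end{proof}

\begin{lemma}\label{lem:tv}
The observed fingerprints generated by $\mu$ and by $\nu'$, the latter averaged over $\nu'$, are within $CK^{-1/4}$ in total variation.
\end{lemma}
\begin{proof}
Condition on all the stratified samples, including the points $y_j$. This does not affect the law generated by $\mu$, so it suffices to bound the mean of the conditional distance. We perform the two operations in turn.

\emph{Step 1: the first operation.} Use the cells $i\geq1$. Let $g(x)=e^{-x/5}$ and $\kappa_i=(5/K)^i$. Then $\low\leq5g^2$ and $gP_i\leq\kappa_iP_0$, and so $\mu(\low P_i^2)\leq5\kappa_i\mu(gP_i)$.

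Apply Lemma \ref{lem:poi}(b) to all points $x_j$ of $\mu$, with $r_j=u_j$ for $j\in\cL$ and $r_j=g(x_j)u_j$ otherwise. Here $m_i\geq\mu(gP_i)$, so
$$\E\kappa\leq\sum_{i\geq1}\Big(\kappa_i+\frac{\mu(\low P_i^2)}{\mu(gP_i)}\Big)\leq\frac CK.$$
Apply it also to the points outside $\cL$ alone, for which $\kappa\leq C/K$. Up to these errors, the fingerprints before and after the operation are $Y(u-r)+Z_m$ and $Y(u-r)+Z_{m'}$. Here
$$m_i'=m_i-e_i+c_L\gamma(\low P_i),$$
and $e_i=e(P_i)$ is the sampling error of $\cL$.

The squared total variation between $Z_m$ and $Z_{m'}$ is at most $\sum_i(\sqrt{m_i}-\sqrt{m_i'})^2$. First,
$$\E(\sqrt{m_i}-\sqrt{m_i-e_i})^2\leq\min\Big\{\E|e_i|,\ \frac{\E e_i^2}{\mu(gP_i)}\Big\}\leq C\sqrt{\kappa_i}.$$
If $\mu(gP_i)\leq\kappa_i$, this follows from $\E|e_i|\leq10\mu(gP_i)$. Otherwise it follows from Lemma \ref{lem:strat}(a) with $v=5\kappa_i\mu(gP_i)\geq\kappa_i^2$. Second, by (\ref{eq:split}) and (\ref{eq:single}),
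$$\Big(\sqrt{m_i-e_i}-\sqrt{m_i'}\Big)^2\leq\frac{\gamma(\low P_i)^2}{\sigma(\low P_i)}\leq C(i+1)^3(2/K)^i.$$
Summing over $i\geq1$, the first operation costs at most $CK^{-1/4}$.

\emph{Step 2: the noise in a pool.} Fix an active window. Its pool and batches contribute to the fingerprint independently of all other points. Let $a$ be a mode of the binomial law with parameters $l_1$ and $4/K$. The second operation preserves the number of points, so the count in cell $a$ is determined by the other counts, cell $0$ included. We therefore use the cells $i\neq a$, and regard a point in cell $a$ as unplaced. Two applications of (\ref{eq:split}) give
$$hP_i\leq L\,P_a\,\pi_{l_1-a}\big((\tfrac14-\tfrac1K)x\big)P_i\leq L\,P_a\,\Bin(i;l_1-a+i,4/K).$$
Apply Lemma \ref{lem:poi}(b) to the pool with $r_j=\theta h(x_j)u_j$. Then $\kappa\leq2\theta L$, so the error is at most $CL^{-2}$. By Lemma \ref{lem:strat}(a) and (\ref{eq:nullpool}), the mean of the Poisson part in cell $i$ is at least
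$$\theta^2\mu(hP_i)-2\theta b_i\geq\theta^2\lambda_i/4-C(L+i)^2b_i.$$
In bulk cells this exceeds $L^{-12}\lambda_i$, by Lemma \ref{lem:bulk}. In tail cells the total shortfall is at most $CL^{-490}$, by (\ref{eq:tail}). Thus, up to $CL^{-2}$ in total variation, the contribution of the pool contains an independent summand $Z_{L^{-12}\lambda}$.

\emph{Step 3: one batch.} We use this summand to replace the batches one at a time. For a batch $x_1,\dots,x_M$, the old and new vectors are
$$u_j=P(x_j),\qquad u_j'=(1-\beta')P(y_j)+P\xi/\nu^\sharp(1),$$
with coordinate $a$ deleted, which can only decrease norms. Let $E_1$, $E_2$ and $\tau$ be the two norms and the sum of squares in Lemma \ref{lem:poi}(a), computed with $\|\cdot\|_\lambda$. The replacement costs at most
\begin{equation}\label{eq:cost}
C\big(L^6E_1+L^{12}E_2+L^{18}\tau^{3/2}\big).
\end{equation}

Let $e=(e(P_i))_i$ and $e'$ be the sampling errors of $(x_j)$ and $(y_j)$. Consider the contribution of the tail cells to
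$$\sum_j\|P(x_j)\|^2+\sum_j\|P(y_j)\|^2+\|e\|^2+\|e'\|^2.$$
Its mean is at most $L^{-400}$. This follows from (\ref{eq:b}), (\ref{eq:tail}) and Lemma \ref{lem:strat}(a) with $v=Lb_i\lambda_i\geq b_i^2$. Outside an event of probability $L^{-200}$, the contribution is thus at most $L^{-200}$, and we assume so. In bulk cells, the sampling errors of $P_i$ and $P_iP_{i'}$ are at most $2$, while $\lambda_i\geq N^{9/10}$. With (\ref{eq:b}), we obtain
$$\|e\|+\|e'\|\leq CL^{-100},\qquad\sum_j\|P(x_j)\|^2+\sum_j\|P(y_j)\|^2\leq CL/S.$$
By (\ref{eq:xi}) and (\ref{eq:mass}), $\sum_j\|u_j'-P(y_j)\|^2\leq C\beta^2L^6/S$. Hence $\tau\leq CL/S$. By Lemma \ref{lem:key}, (\ref{eq:lam}) and (\ref{eq:t}),
$$E_1\leq t''\|P(\nu^\sharp-\chi\mu)\|+|t''-t|\,\|P(\chi\mu)\|+\|e\|+\|e'\|\leq C\beta L^5/S.$$
To bound $E_2$, first replace $u_j'$ by $P(y_j)$, and then delete the tail coordinates. By the Cauchy--Schwarz inequality, these changes cost at most $C(\tau\beta^2L^6/S)^{1/2}$ and $C(\tau L^{-200})^{1/2}$. Each remaining entry has modulus at most
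$$|t\mu(\chi P_iP_{i'})-t'\nu(\chi P_iP_{i'})|+4\leq L^C\sqrt N,$$
by (\ref{eq:mom}) and (\ref{eq:t}). These entries have total norm at most $L^CN^{-2/5}$. So $E_2\leq C\beta L^4/S$.

With $\beta=L^{-20}$ and $S=L^{50}$, the bound (\ref{eq:cost}) and the exceptional probability are both at most $C/(SL^2)$. Summing over the $S$ batches and including Step 2, one window costs at most $CL^{-2}$. All windows together cost at most $C/L\leq C/K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
If $k<\infty$, put $k'=k$. If $k=\infty$, put $c_0=1/2$ and choose a finite $k'$ so large that $\mu$ has at most $k'$ points, and so does $\nu'$ with probability at least $c_0$. By Lemma \ref{lem:close}, with probability at least $c_0-CL^{-1/6}\geq3c_0/4$, the configuration $\nu'$ has at most $k'$ points and $\|\nu'-\nu\|_W\leq\delta N/3$. On this event the sum $s$ of its points satisfies $|s-N|\leq\delta N/3$. Dividing the points by $s$ gives a vector $p'\in\cP_{k'}$ with $\ell(p',p)\leq2\delta/3$. The configuration $\nu'$ generates the fingerprint of a $\Poi(s/K)$ sample from $p'$.

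Suppose that $n^*_\delta(q,p)\leq N/(C_0K)$. For large $C_0$, a majority vote gives a test with errors at most $c_0/10$ from at most $N/(4K)$ observations. Apply it to a random subsample of the Poisson sample, after a uniformly random permutation of the $k'$ labels. The result is a randomized function of the fingerprint. Since $N/K\geq N^{9/10}$, the probability of having too few observations is negligible. This test rejects with probability at most $c_0/5$ under $\mu$, and at least $c_0/2$ under the mixture over $\nu'$. For large $C_0$, that contradicts Lemma \ref{lem:tv}.
\end{proof}

\subsection{The Lower Bound}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Decreasing $\delta$ enlarges the alternative, and $\log\Gamma(n,\delta)$ is of order $\log n$ for $1/n\leq\delta\leq n^{-c}$. So we may assume $\delta\geq n^{-c}$ for a small constant $c$. Put
$$s=\lfloor\delta^{-1/20}\rfloor\geq(\log n)^{100},\qquad r=\Big\lfloor\frac{\log n}{24\log s}\Big\rfloor\geq100.$$
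Let $M$ be the least multiple of $2r$ with $M\geq n/s^{11}$, and let $k=Ms^3$. For a large constant $C_1$, define $\epsilon$ by $\epsilon^2=C_1r(sM)^{-1/(2r)}$. Then $s^{-7}\leq\epsilon\leq s^{-5}$.

We describe a vector $p$ by the points $x_j=np_j/2$. They form $s^3$ clusters of $M$ points, centered at $z_b=X(1+b/s^3)$ for $1\leq b\leq s^3$. The equation $M\sum_bz_b=n/2$ determines $X$, which is of order $s^8$. Let $\mathsf T_r$ be the Chebyshev polynomial. A \emph{null} cluster consists of $M/(2r)$ copies of the points $z_b+\epsilon\sqrt Xw$, where $w$ runs over the roots of $\mathsf T_{2r}+1=2\mathsf T_r^2$ with multiplicity. A \emph{perturbed} cluster uses the roots of $\mathsf T_{2r}$ instead. By Newton's identities, the two have equal power sums up to order $2r-1$. In $q$ all clusters are null. For the alternatives, divide the clusters into $s$ blocks of $s^2$, and perturb one cluster in each block.

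\emph{Each alternative $p$ has $n^*_\delta(q,p)\leq n$.} Use a $\Poi(n/2)$ sample, and split each count into independent $\Poi(x_j/2)$ variables $Y_j$ and $Y_j'$. With $t=(x-z_b)/\sqrt X$, let
$$g_b(x)=\prod_{w:\mathsf T_r(w)=0}(t-\epsilon w)^2=4(\epsilon^2/4)^r\,\mathsf T_r(t/\epsilon)^2,$$
and let $\hat g_b(Y')$ be its unbiased estimator. The oracle uses
$$U=\sum_j\ \sum_{b\text{ perturbed in }p}\mathbb I\{|2Y_j-z_b|\leq\sqrt X\}\,\hat g_b(Y_j').$$
The probability $a_b(x)$ of the indicated event is at least $c$ for $|t|\leq1$, and is always at most $C\exp\{-c\min(t^2,|t|\sqrt X)\}$. By Lemma \ref{lem:fock},
$$\E\hat g_b(Y')^2\leq\E\big(|t|+1+\sqrt{2x/X}\,|\zeta|\big)^{4r}\leq(Cr)^{2r}+(C|t|)^{4r}.$$
Therefore $a_b(x)\E\hat g_b(Y')^2\leq(Cr)^{2r}e^{-c|t|}$. The events for different $b$ are disjoint, and the centers are at least $cs\sqrt X$ apart. The sum of $e^{-c|t|}$ over the perturbed clusters is $1$-Lipschitz in $x$, and $\delta n\leq s^{-9}M$. Hence $\mathrm{Var}(U)\leq(Cr)^{2r}sM$, both under $q$ and throughout $B(p,\delta)$.

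Under $q$, each $g_b$ vanishes on its own cluster, so $0\leq\E U\leq ks(Cr)^re^{-cs}\leq(Cr)^r$. Under a member of $B(p,\delta)$, all but $M/s$ points are within $s^{-8}$ of their positions in $p$. We have $\mathsf T_r^2=1/2$ at the roots of $\mathsf T_{2r}$, which are at least $c/r^2$ from $\pm1$, and $|\mathsf T_r'|\leq r^2$ on $[-1,1]$. So at least $sM/2$ points have $g_b\geq(\epsilon^2/4)^r$ and $|t|\leq1$ for some perturbed $b$. Since $g_b\geq0$,
$$\E U\geq c\,sM(\epsilon^2/4)^r=c\,(C_1r/4)^r\sqrt{sM}.$$
For large $C_1$, Chebyshev's inequality gives the required test.

\emph{No test detects all the alternatives.} Take a $\Poi(Kn/2)$ sample with $K=c_1s^{1/(2r)}$, where $c_1$ is small. Choose the perturbed cluster uniformly and independently in each block. Under both hypotheses, permute the labels uniformly within each cluster.

The laws $\Poi(Kx)$ with $|x-z_b|\leq\epsilon\sqrt X$ share a common component of mass $1-C\epsilon\sqrt K$. Indeed, by unimodality, their pointwise minimum is that of the two extreme laws. So on average only $C\epsilon\sqrt KM$ counts in a cluster depend on the permutation. For $m$ draws from an urn of $M$ balls of $d$ types, sampling with and without replacement differ by at most $2dm/M$ in total variation \cite[Theorem 4]{df}. Thus, at a total cost of $Cs^3r\epsilon\sqrt K\leq1/s$, we may take the counts in each cluster to be i.i.d.\ from the corresponding Poisson mixture. Call it $Q_0$ for a null cluster and $Q_1$ for a perturbed one.

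Let $y$ be the geometric mean of the values $Kx_j$ in a null cluster. Their arithmetic mean is at most $y+CK\epsilon^2$, so Jensen's inequality gives $Q_0(i)\geq\pi_i(y)/2$. The transform of $\Poi(x)$ with respect to $\Poi(y)$ is $\exp((x-y)\zeta/\sqrt y)$. Since the first $2r-1$ moments agree, Lemma \ref{lem:fock} yields
$$\sum_i\frac{(Q_1(i)-Q_0(i))^2}{Q_0(i)}\leq8\sum_{i\geq2r}\frac{(C\epsilon^2K)^i}{i!}\leq\Big(\frac{C\epsilon^2K}r\Big)^{2r}=\frac{(CC_1K)^{2r}}{sM}\leq\frac1M$$
for small $c_1$. The chi-squared divergence is therefore at most $e-1$ for a cluster, at most $2/s^2$ for a block, and at most $(1+2/s^2)^s-1=O(1/s)$ for the whole sample. Hence no test from $Kn/4$ observations has both errors at most $1/3$. Finally,
$$\log(K/4)\geq\frac{12\log^2s}{\log n}-C\geq c\log\Gamma(n,\delta)$$
once $\log(1/\delta)/\sqrt{\log n}$ exceeds a large constant.
\end{proof}

\end{document}
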